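\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}

\title[On the bounded potential conjecture]{On the bounded potential conjecture for finite time singularities: the Hermitian case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\omega(t)$ be a solution of the Chern--Ricci flow on a compact complex manifold which becomes singular in finite time. For K\"ahler initial data the potential of the flow stays uniformly bounded, by the transcendental base-point-free theorem of Hacon--Xie. We show that the Hermitian version of this statement is false in every dimension $n\geq2$. It fails on every uniruled compact K\"ahler manifold which is not rationally connected, and on every blow-up along a centre of positive dimension. We also prove that it is true on $\PP^n$, and we determine the compact K\"ahler surfaces on which it holds.
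\end{abstract}

\maketitle

\section{Introduction}

The Chern--Ricci flow extends the K\"ahler--Ricci flow to Hermitian metrics. Its study goes back to Gill \cite{Gill} and Tosatti--Weinkove \cite{TW15}. On a compact Hermitian manifold $(X,\omega_0)$ of dimension $n$ it reads $\partial_t\omega=-\Ric(\omega)$, where $\Ric(\omega)=-dd^c\log\det\omega$ and $dd^c=i\partial\bar\partial$. On the maximal interval of existence $[0,T)$ one has
\[
\omega(t)=\omega_0-t\Ric(\omega_0)+dd^c\varphi_t,
\qquad
\varphi_t:=\int_0^t\log\frac{\omega(\tau)^n}{\omega_0^n}\,d\tau,
\]
and $\varphi_t$ is called the potential of the flow.

When $T<\infty$, the first estimate one asks for is
\begin{equation}\label{eq:bound}
\sup_{X\times[0,T)}|\varphi_t|<\infty .
\end{equation}
For K\"ahler $\omega_0$ this was a well-known conjecture, see Z.~Zhang \cite{Zh} and Tosatti \cite[Section 4]{Tos}. It is now a consequence of the transcendental base-point-free theorem of Hacon--Xie \cite{HX}. Tosatti--Weinkove proposed extending the theory of finite time singularities to Hermitian metrics, see \cite[Section 6]{TW22}. In that setting \eqref{eq:bound} is known when the limiting form $\omega_0-T\Ric(\omega_0)$ is semipositive modulo $dd^c$ of a smooth function \cite{TW15}. Under non-collapsing assumptions, Dang \cite{Dang1,Dang2} obtained estimates outside an analytic subset. These leave open whether $\varphi_t$ is bounded along that subset.

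We say that \emph{the bounded potential conjecture holds on $X$} if \eqref{eq:bound} is true for every Hermitian metric $\omega_0$ on $X$ with $T<\infty$. Our main result disproves the conjecture in every dimension $n\geq2$.

\begin{theorem}\label{thm:main}
Let $X$ be a compact complex manifold satisfying one of the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some open subset of $X$ admits a proper holomorphic submersion onto a ball of positive dimension, whose fibres are rationally connected projective manifolds of positive dimension.
\item $X$ is the blow-up of a compact complex manifold along a submanifold which has a component of positive dimension and of codimension at least two.
\item $X$ is projective, and there is a morphism $g:X\to\PP^N$ with infinitely many fibres of positive dimension such that $-K_X$ is $g$-ample.
\end{enumerate}
Then for every $0<s<1$ there are a Hermitian metric $\omega_0$ with $T<\infty$ and a rational curve $R\subset X$ such that
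\[
\sup_R\varphi_t\leq-|\log(T-t)|^s
\]
for all $t$ close to $T$.
\end{theorem}

By the existence of the MRC fibration \cite{Cam}, condition (a) holds on every compact K\"ahler manifold which is uniruled but not rationally connected. Each of the three conditions provides rational curves lying in a positive-dimensional family of fibres. The next theorem shows that the behaviour changes when there is no such family.

\begin{theorem}\label{thm:class}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The bounded potential conjecture holds on $\PP^n$.
\item Let $Y$ be a compact complex manifold such that $K_Y$ has a smooth metric of semipositive curvature, and let $Z\subset Y$ be a submanifold of codimension at least two. The conjecture holds on the blow-up of $Y$ along $Z$ if and only if $Z$ is finite.
\item The conjecture holds on a compact K\"ahler surface $X$ if and only if $X=\PP^2$ or $\kappa(X)\geq0$.
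\end{enumerate}
\end{theorem}

Proposition~\ref{prop:special} shows that several natural extra assumptions do not restore \eqref{eq:bound}. There are counterexamples arbitrarily close to a K\"ahler--Einstein metric. For $n\geq3$ there are volume non-collapsing ones, Gauduchon ones and real-analytic ones. We do not decide whether \eqref{eq:bound} always holds for Gauduchon metrics on surfaces.

\subsection{Outline of the proof}
The problem reduces to the construction of a nef, non-closed $(1,1)$-form $\alpha$ which has no bounded potential and which becomes positive after adding a multiple of a curvature form of $-K_X$. Consider first a product $\PP^1\times\Delta$, with coordinate $w$ on the disc $\Delta$. In the vertical and horizontal directions, our form has the shape
\[
\alpha\sim\begin{pmatrix}a^2&ab\\ ab&1\end{pmatrix},
\]
where $a=a(|w|)$ vanishes to infinite order at $0$ and $b=b(|w|)$ is unbounded. The form is smooth. The fibre over $w$ has area about $a^2$, so a potential of $\alpha$ is almost constant on it and cannot cancel the off-diagonal term. Integration along the fibres then shows that the Laplacian of the averaged potential dominates a multiple of $b^2$, up to harmless errors. We take $b^2$ integrable, but with logarithmic potential equal to $-\infty$ at $0$. The first property makes $\alpha$ nef, and the second forces all its potentials to be unbounded.

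On $\PP^n$ the curvature works in the opposite direction. Moving a form by a rotation of angle $d$ creates an error of size $O(d)$. The displacement function of the rotation has a negative complex Hessian of the same size. A sup-convolution therefore turns any potential into a Lipschitz potential with no loss of positivity.

Section~\ref{sec:prelim} contains the reduction to forms and the fibre integration inequality. Section~\ref{sec:forms} constructs the nef forms without bounded potentials, and produces bounded potentials on $\PP^n$ and near exceptional divisors. The theorems are proved in Section~\ref{sec:proof}.

\section{Preliminary lemmas}\label{sec:prelim}

\subsection{Nef forms and the flow}
Throughout, $\omega_X$ is a fixed Hermitian metric on $X$. Forms are smooth but need not be closed. For $\Theta=i\sum\Theta_{j\bar k}dz_j\wedge d\bar z_k$ we write $\Theta(\xi,\bar\eta)=\sum\Theta_{j\bar k}\xi_j\bar\eta_k$.

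Let $\alpha$ be a real $(1,1)$-form. A quasi-plurisubharmonic function $\psi\not\equiv-\infty$ is \emph{$\alpha$-psh} if $\alpha+dd^c\psi\geq0$. The form $\alpha$ is \emph{nef} if for every $\eps>0$ there is a smooth $\psi_\eps$ with $\alpha+dd^c\psi_\eps\geq-\eps\omega_X$. In that case any $L^1$ cluster point of $\psi_\eps-\sup\psi_\eps$ as $\eps\to0$ is $\alpha$-psh.

By \cite[Theorem 1.2]{TW15}, the maximal existence time of the flow is
\begin{equation}\label{eq:T}
\sup\{t>0\mid \omega_0-t\Ric(\omega_0)+dd^c\psi>0\text{ for some }\psi\in C^\infty(X)\}.
\end{equation}
The next lemma is a standard use of the maximum principle, compare \cite{Tos,TW15,Zh}.

\begin{lemma}\label{lem:max}
Assume $T<\infty$ and put $\alpha_T=\omega_0-T\Ric(\omega_0)$. Then $\alpha_T$ is nef and $\varphi_t$ is uniformly bounded above. If there is a bounded $\alpha_T$-psh function, then \eqref{eq:bound} holds.
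\end{lemma}

\begin{proof}
Nefness follows from $\alpha_T+dd^c\varphi_t=\omega(t)-(T-t)\Ric(\omega_0)$. At a maximum point of $\varphi_t$ we have $\omega(t)\leq C\omega_0$, so $\dot\varphi_t\leq n\log C$. This gives the upper bound.

Let $\psi\leq0$ be bounded and $\alpha_T$-psh. The function
\[
Q=\varphi_t-\frac tT\psi-n\int_0^t\log\Bigl(1-\frac\tau T\Bigr)d\tau+t
\]
is lower semicontinuous. For $T'<T$ it attains its minimum on $X\times[0,T']$ at some $(x_0,t_0)$. Suppose $t_0>0$. Up to a constant, $\varphi_{t_0}$ touches $\frac{t_0}T\psi$ from above at $x_0$, so $\frac{t_0}T\alpha_T+dd^c\varphi_{t_0}\geq0$ at $x_0$. Hence $\omega(t_0)\geq(1-\frac{t_0}T)\omega_0$ there, and $\partial_tQ(x_0,t_0)\geq1$. This contradicts minimality. Thus $Q\geq0$, and $\varphi_t\geq\psi-(n+1)T$.
\end{proof}

Since $\omega_0$ need not be closed, many nef forms occur as limiting forms.

\begin{lemma}\label{lem:realize}
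Let $\alpha$ be nef, let $\theta$ be the curvature form of a smooth metric on $-K_X$, and let $T>0$ be such that $\omega_0:=\alpha+T\theta>0$. Assume that $\int_R\alpha=0$ for some compact curve $R\subset X$. Then the flow starting at $\omega_0$ has maximal existence time $T$. Moreover, there is $h\in C^\infty(X)$ such that $\phi_t:=\frac Tt\varphi_t-Th$ satisfies
\begin{equation}\label{eq:phit}
\alpha+\frac{T-t}{t}\,\omega_0+dd^c\phi_t>0,\qquad 0<t<T.
\end{equation}
\end{lemma}

\begin{proof}
Write $\Ric(\omega_0)=\theta+dd^ch$. Then
\[
\omega_0-t\Ric(\omega_0)=\Bigl(1-\frac tT\Bigr)\omega_0+\frac tT\alpha-t\,dd^ch .
\]
For $t<T$ this form is positive modulo $dd^c$, because $\alpha$ is nef. For $t\geq T$ its integral over $R$ is nonpositive. So \eqref{eq:T} equals $T$. The left-hand side of \eqref{eq:phit} is $\frac Tt\omega(t)$.
\end{proof}

\subsection{Integration along rational curves}
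Let $\sigma$ be the Fubini--Study form of area one on $\PP^1$, and let $\Delta$ be the unit disc with coordinate $w$. Fix a smooth vector field $V$ of type $(1,0)$ on $\PP^1$ with $\sigma(V,\bar V)\leq1$. Given a real $(1,1)$-form $\eta$ and a smooth real function $\phi$ on $\PP^1\times\Delta$, we define functions of $w$ by integrating over $\PP^1\times\{w\}$:
\begin{align*}
m&=\int\phi\,\sigma, & q&=\int(V\phi)\,\sigma,\\
A&=\int\eta(\partial_w,\overline{\partial_w})\,\sigma, & B&=\re\int\eta(V,\overline{\partial_w})\,\sigma .
\end{align*}

\begin{lemma}\label{lem:fibre}
There is a constant $C_0$, depending only on $V$, with the following property. Suppose that $\eta+dd^c\phi\geq0$, and let $w\in\Delta$ and $e\geq0$ satisfy $\eta|_{\PP^1\times\{w\}}\leq e\sigma$. Then
\begin{equation}\label{eq:osc}
\sup_{\PP^1\times\{w\}}\phi\leq m(w)+C_0e,\qquad |q(w)|\leq C_0e,
\end{equation}
and for every real number $\lambda$ we have, at $w$,
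\begin{equation}\label{eq:fibre}
m_{w\bar w}\geq-A+2\lambda B-\lambda^2e+2\lambda\re q_{\bar w}.
\end{equation}
\end{lemma}

\begin{proof}
On the fibre over $w$, the form $e\sigma+dd^c\phi$ is a positive measure of mass $e$. Green's formula gives $\phi-m\leq Ce$ and $\int|\phi-m|\,\sigma\leq Ce$. Since $q=-\int(\phi-m)\,\mathcal L_V\sigma$, we obtain \eqref{eq:osc}.

Put $\Theta=\eta+dd^c\phi$. Evaluating it on $\partial_w-\lambda V$ gives
\[
\Theta(\partial_w,\overline{\partial_w})\geq2\lambda\re\Theta(V,\overline{\partial_w})-\lambda^2\Theta(V,\bar V).
\]
We multiply by $\sigma$ and integrate over the fibre. The left-hand side gives $A+m_{w\bar w}$. As $V$ does not depend on $w$, we have $dd^c\phi(V,\overline{\partial_w})=(V\phi)_{\bar w}$, so the first term on the right gives $2\lambda(B+\re q_{\bar w})$. Finally, on the fibre
\[
\Theta(V,\bar V)\,\sigma=\sigma(V,\bar V)\,\Theta\leq\Theta,
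\qquad \int\Theta=\int\eta\leq e .
\]
This proves \eqref{eq:fibre}.
\end{proof}

\section{Potentials of nef forms}\label{sec:forms}

\subsection{Forms without bounded potentials}
We first extract the data common to the three cases of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:data}
Let $X$ be as in Theorem~\ref{thm:main}. Then there exist
\begin{enumerate}[label=\textup{(\arabic*)}]
\item an open set $U\subset X$ and a proper holomorphic map $f=(f_1,\dots,f_N)$ from $U$ to the unit ball $\B\subset\C^N$,
\item a holomorphic map $\iota:\PP^1\times\Delta\to U$ such that $\iota_0:=\iota(\cdot,0)$ is nonconstant and $f(\iota(z,w))=(w,0,\dots,0)$,
\item a semipositive $(1,1)$-form $\beta$ on $X$ with $\iota^*\beta=0$, and a curvature form $\theta$ of $-K_X$,
\end{enumerate}
such that for every nonzero tangent vector $\xi$ at a point of $F:=f^{-1}(0)$,
\begin{equation}\label{eq:kernel}
df(\xi)=0\ \text{ and }\ \beta(\xi,\bar\xi)=0\quad\Longrightarrow\quad\theta(\xi,\bar\xi)>0 .
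\end{equation}
\end{lemma}

\begin{proof}
We freely shrink and rescale the ball.

\textbf{Cases (a) and (b):} In case (a), let $f$ be the given submersion. The fibre $F$ contains a smooth free rational curve $R$. This is clear if $\dim F\leq2$, and it follows from \cite[Theorem IV.3.9]{Kol} if $\dim F\geq3$. We have $-K_X\cdot R\geq2$ and $H^1(R,N_{R/F})=0$. By Kodaira's stability theorem \cite{Kod}, $R$ extends to a family of smooth rational curves in the nearby fibres. Trivializing this family over the first coordinate axis gives an embedding $\iota$.

In case (b), take a chart centred at a point of the given component, in which the centre is a coordinate subspace containing the first axis. Let $f$ be the blow-down map over this chart. The exceptional divisor is a trivial projective bundle over the axis. A line in its fibre gives an embedding $\iota$, and $R=\iota_0(\PP^1)$ satisfies $-K_X\cdot R>0$.

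In both cases $\Sigma=\iota(\PP^1\times\Delta)$ is a closed submanifold of $U$, and $\Sigma\cap F=R$. Cover $F$ by finitely many charts of $U$. On a chart meeting $\Sigma$, let $s_j$ be a holomorphic submersion to $\C^{n-2}$ with zero set $\Sigma$. On the other charts put $s_j=1$. Take cutoff functions $\chi_j\geq0$ supported in the charts, with $\sum\chi_j>0$ on $F$, and set
\[
\beta=\sum_j\chi_j\bigl(|s_j|^2\omega_X+dd^c|s_j|^2\bigr).
\]
Then $\iota^*\beta=0$. The form $\beta$ is positive definite on $F\setminus R$, and its kernel along $R$ is $T\Sigma$. So the vectors occurring in \eqref{eq:kernel} are those tangent to $R$. Since $-K_X\cdot R>0$, there is a metric on $-K_X$ whose curvature is positive on $TR$.

\textbf{Case (c):} The points over which $g$ has a fibre of positive dimension form an infinite algebraic set, which is therefore uncountable. Each of these fibres contains a $K_X$-negative curve. It then contains a rational curve, by the Miyaoka--Mori theorem \cite[Theorem II.5.8]{Kol} applied to the nef bundle $g^*\mathcal O(1)$. The nonconstant maps $\PP^1\to X$ contracted by $g$ form a countable union of components of $\operatorname{Hom}(\PP^1,X)$. On one of these components the induced map to $\PP^N$ is nonconstant. Hence some holomorphic disc in this component is mapped to $\PP^N$ by an embedding. Choose a coordinate ball in $\PP^N$ in which the image is the first axis. This gives $f=g|_U$ and $\iota$. We take $\beta=0$. Since $-K_X\otimes g^*\mathcal O(k)$ is ample for large $k$, there is a curvature form $\theta$ of $-K_X$ which is positive on $\ker dg$.
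\end{proof}

The following proposition is the main step of the paper.

\begin{proposition}\label{prop:form}
Fix data as in Lemma~\ref{lem:data}, put $R=\iota_0(\PP^1)$, and let $0<p<1$. There are a real $(1,1)$-form $\alpha$ on $X$ and constants $T,c,C,\eps_0>0$ such that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\alpha+T\theta>0$ and $\int_R\alpha=0$,
\item $\alpha$ is nef,
\item if $0<\eps<\eps_0$ and $\phi\in C^\infty(X)$ satisfies $\alpha+\eps\omega_X+dd^c\phi\geq0$, then
\[
\sup_R\phi\leq\sup_X\phi+C-c\,|\log\eps|^{p^2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $0<r<1$ put
\[
\ell(r)=-\log r^2,\qquad a(r)=\exp\bigl(-\ell(r)^{1/p}\bigr),\qquad b(r)=r^{-1}\ell(r)^{p/2-1}.
\]
We regard these as functions on $U\setminus F$ through $r=|f|$, and on $\Delta\setminus\{0\}$ through $r=|w|$. Since $1/p>1$, we have $a=O(r^k)$ for every $k$. Near the origin of $\B$, each derivative of $a$ or of $ab$ is $O(ar^{-k})$ for some $k$. So $a$ and $ab$, extended by zero, are smooth on $U$.

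Let $0\leq\zeta\leq1$ be a smooth function on $X$ which is supported in $\{|f|<1/2\}$ and equals $1$ on $\{|f|\leq1/4\}$. It exists because $f$ is proper. The function $\rho=\zeta a^2+1-\zeta$ vanishes exactly on $F$. Choose a smooth $(1,0)$-form $\gamma$ on $X$ with $i\gamma\wedge\bar\gamma\leq\omega_X$ and $\iota_0^*\gamma\not\equiv0$. For a small constant $\kappa>0$ we define
\begin{align*}
\alpha_0&=\rho\,\omega_X+\zeta\,dd^c|f|^2+\beta,\\
\mu&=\zeta\,ab\,\bigl(i\gamma\wedge d\bar f_1+i\,df_1\wedge\bar\gamma\bigr),\\
\alpha&=\alpha_0+\kappa\mu .
\end{align*}
For $|w|\leq1/4$ we have
\begin{equation}\label{eq:pullback}
\iota^*\alpha=a^2\iota^*\omega_X+i\,dw\wedge d\bar w+\kappa ab\,\bigl(i\,\iota^*\gamma\wedge d\bar w+i\,dw\wedge\overline{\iota^*\gamma}\bigr).
\end{equation}

\textbf{Proof of item (1):} By \eqref{eq:pullback}, $\iota_0^*\alpha=0$. The form $\alpha_0$ is semipositive, and $\theta$ is positive on its nonzero null vectors by \eqref{eq:kernel}. By compactness of the unit sphere bundle, $\alpha_0+T\theta>0$ for some small $T>0$, which we now fix. Then $\alpha+T\theta>0$ for all small $\kappa$.

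\textbf{Proof of item (2):} The function $u=-\ell^p$ is a convex increasing function of $\log|f|^2$, so it is plurisubharmonic on $U$. On $\{0<|f|\leq1/2\}$ we have $\ell\geq1$, and hence
\begin{equation}\label{eq:ddu}
\begin{split}
dd^cu&=p\ell^{p-1}dd^c\log|f|^2+p(1-p)\ell^{p-2}\,i\partial\ell\wedge\bar\partial\ell\\
&\geq p(1-p)\ell^{p-2}\,\frac{dd^c|f|^2}{|f|^2}=p(1-p)\,b^2\,dd^c|f|^2 .
\end{split}
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\kappa\mu\geq-\tfrac12\zeta a^2\omega_X-2\kappa^2\zeta b^2\,dd^c|f|^2 .
\end{equation}
Put $M=2\kappa^2/(p(1-p))$. The form $dd^c(\zeta u)-\zeta\,dd^cu$ is smooth and supported in $\{1/4\leq|f|\leq1/2\}$, where $\rho$ has a positive lower bound. By \eqref{eq:ddu} and \eqref{eq:CS}, for small $\kappa$ we get
\[
\alpha+dd^c(M\zeta u)\geq\tfrac12\rho\,\omega_X+M\bigl(dd^c(\zeta u)-\zeta\,dd^cu\bigr)\geq0
\quad\text{on }X\setminus F .
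\]
We fix such a $\kappa$.

Let $u_k$ be the composition of $u$ with a smooth convex nondecreasing function which is constant near $-\infty$ and is the identity on $[-k,\infty)$. Then $u_k$ is smooth and plurisubharmonic on $U$. For large $k$, the set $\{u\leq-k\}$ lies in the interior of $\{\zeta=1\}$. The form $\alpha+dd^c(M\zeta u_k)$ is nonnegative outside this set and is at least $\kappa\mu$ on it. These sets shrink to $F$, where $\mu$ vanishes. So $\alpha$ is nef.

\textbf{Proof of item (3):} We may assume $\sup_X\phi=0$. All constants below are independent of $\eps$ and $\phi$. Define $\delta$ by $a(\delta)^2=\eps$, that is,
\begin{equation}\label{eq:delta}
\ell(\delta)=\bigl(\tfrac12|\log\eps|\bigr)^p .
\end{equation}
Since $\iota_0^*\gamma\not\equiv0$, we can choose $V$ such that $\re\int\iota_0^*\gamma(V)\,\sigma>0$. We apply Lemma~\ref{lem:fibre} to $\eta=\iota^*(\alpha+\eps\omega_X)$ and $\phi\circ\iota$. By \eqref{eq:pullback}, the restriction of $\eta$ to a fibre is that of $(a^2+\eps)\iota^*\omega_X$, and
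\[
\eta(V,\overline{\partial_w})=(a^2+\eps)\,\iota^*\omega_X(V,\overline{\partial_w})+\kappa ab\,\iota^*\gamma(V).
\]
We have $\eps\leq a^2$ for $|w|\geq\delta$, and $a/b\to0$ as $w\to0$. So there are constants $r_0\in(0,1/4)$ and $c_1,C_1>0$ such that $A\leq C_1$ for $|w|\leq r_0$, and
\begin{equation}\label{eq:eB}
\eta|_{\PP^1\times\{w\}}\leq C_1a^2\sigma,\qquad B\geq c_1ab
\qquad\text{for }\delta\leq|w|\leq r_0 .
\end{equation}
We take $\eps_0$ so small that $2\delta<r_0^2$.

Let $0\leq\chi\leq1$ be a smooth function of $|w|$ which vanishes for $|w|\leq\delta$, equals $1$ for $|w|\geq2\delta$, and satisfies $|\nabla\chi|\leq C/|w|$. We use \eqref{eq:fibre} with
\[
\lambda=\lambda(w)=\frac{c_1}{C_1}\,\chi\,\frac ba .
\]
By \eqref{eq:eB} and $2\chi-\chi^2\geq\chi$, this gives
\begin{equation}\label{eq:laplace}
m_{w\bar w}\geq-C_1+\frac{c_1^2}{C_1}\chi b^2+2\lambda\re q_{\bar w}
\qquad\text{for }|w|\leq r_0 .
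\end{equation}
Put $G=\log(r_0/|w|)$ and let $dS$ be Lebesgue measure. Since $m\leq0$, Jensen's formula gives
\begin{equation}\label{eq:jensen}
-m(0)\geq\frac2\pi\int_{|w|<r_0}G\,m_{w\bar w}\,dS .
\end{equation}

We insert \eqref{eq:laplace} and consider the three terms. The first is bounded, since $G$ is integrable. For the third, note that $G\lambda$ is smooth, vanishes for $|w|\leq\delta$ and for $|w|=r_0$, and satisfies $|\nabla(G\lambda)|\leq Ca^{-1}|w|^{-3}$. By \eqref{eq:osc} and \eqref{eq:eB}, $|q|\leq Ca^2$ on its support. Integrating by parts, we find
\[
\Bigl|\int_{|w|<r_0}G\lambda\,q_{\bar w}\,dS\Bigr|
\leq C\int_{|w|<r_0}a\,|w|^{-3}\,dS<\infty ,
\]
and the right-hand side does not depend on $\eps$. For the second term we use that $G\geq\ell/4$ for $|w|\leq r_0^2$. Thus
\[
\int_{|w|<r_0}G\chi b^2\,dS\geq\frac\pi2\int_{2\delta}^{r_0^2}\ell(r)^{p-1}\frac{dr}r
=\frac{\pi}{4p}\bigl(\ell(2\delta)^p-\ell(r_0^2)^p\bigr).
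\]
Together with \eqref{eq:delta} and \eqref{eq:jensen}, these estimates give
\[
m(0)\leq C-c\,|\log\eps|^{p^2}.
\]
On the central fibre $\eta\leq C\eps\sigma$, so $\sup_R\phi\leq m(0)+C$ by \eqref{eq:osc}. This proves item (3).
\end{proof}

\subsection{Bounded potentials}
We now turn to $\PP^n$. Positive curvature is used below in the same spirit as in Takeuchi's theorem \cite{Tak} and in Demailly's regularization of currents \cite{Dem}. Here it absorbs the error caused by the variation of $\alpha$.

\begin{proposition}\label{prop:Pn}
Let $\alpha$ be a real $(1,1)$-form on $\PP^n$. If there is an $\alpha$-psh function, then there is a Lipschitz one.
\end{proposition}

\begin{proof}
Let $\omega=dd^c\log|z|^2$ be the Fubini--Study form, and let $d$ be the distance given by $\cos d([x],[y])=|\langle x,y\rangle|/(|x||y|)$.

Take two points $x,y$ at distance $\vartheta\in(0,\pi/2)$. Choose an orthonormal basis with $x=[e_0]$ and $y=[\cos\vartheta\,e_0+\sin\vartheta\,e_1]$. Let $g$ be the unitary map which fixes $e_2,\dots,e_n$ and satisfies
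\[
ge_0=\cos\vartheta\,e_0+\sin\vartheta\,e_1,\qquad ge_1=-\sin\vartheta\,e_0+\cos\vartheta\,e_1 .
\]
Then $gx=y$. Also $g=\exp(\vartheta\Xi)$ with $\Xi$ in a fixed compact subset of $\mathfrak u(n+1)$. So there is $L>0$, depending only on $\alpha$, such that
\begin{equation}\label{eq:rot}
g^*\alpha-\alpha\leq L\vartheta\,\omega .
\end{equation}
For $z=e_0+z_1e_1+z'$ with $z'\perp e_0,e_1$, we compute
\[
\frac{\langle gz,z\rangle}{|z|^2}=\cos\vartheta+\frac{(1-\cos\vartheta)|z'|^2-2i\sin\vartheta\,\im z_1}{1+|z_1|^2+|z'|^2}.
\]
Hence the displacement function $D(z)=d(z,gz)$ is smooth near $x$ and
\[
D=\vartheta-\tan(\vartheta/2)\,|z'|^2-2\tan\vartheta\,(\im z_1)^2+O\bigl(|(z_1,z')|^3\bigr).
\]
In particular $dD=0$ at $x$, and
\begin{equation}\label{eq:disp}
dd^c\tan D\leq-\tfrac12\vartheta\,\omega\quad\text{at }x .
\end{equation}

Let $\psi\leq0$ be $\alpha$-psh, put $K=2L+2$, and define
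\[
\Psi(x)=\sup\{\psi(y)-K\tan d(x,y)\mid d(x,y)<\pi/2\}.
\]
There is a finite $\pi/4$-dense set on which $\psi$ is finite, so $\Psi$ is bounded. Therefore the supremum may be restricted to $d(x,y)\leq d_1$ for a fixed $d_1<\pi/2$. It follows that the supremum is attained and that $\Psi$ is Lipschitz.

We claim that for every $x$ there is an $\alpha$-psh function $\psi_x$ near $x$ with $\psi_x\leq\Psi$ and $\psi_x(x)=\Psi(x)$. Let $y$ attain the supremum at $x$. If $y=x$, take $\psi_x=\psi$. Otherwise take $\psi_x=\psi\circ g-K\tan D$, with $g$ and $D$ as above. Then $\psi_x\leq\Psi$ with equality at $x$, and
\[
\alpha+dd^c\psi_x\geq\alpha-g^*\alpha-K\,dd^c\tan D .
\]
The right-hand side is smooth near $x$. By \eqref{eq:rot} and \eqref{eq:disp} it is at least $\vartheta\omega$ at $x$. This proves the claim.

Finally, let $\eps>0$. Every point has a coordinate neighbourhood carrying a quadratic polynomial $P$ with $\alpha\leq dd^cP\leq\alpha+\eps\omega$. By the claim, the continuous function $\Psi+P$ satisfies the sub-mean value inequality on all sufficiently small discs centred at any given point. So it is plurisubharmonic, and $\alpha+dd^c\Psi\geq-\eps\omega$. Letting $\eps\to0$ finishes the proof.
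\end{proof}

The potential just obtained can be extended from an exceptional divisor to a neighbourhood.

\begin{lemma}\label{lem:exceptional}
Let $E\simeq\PP^{n-1}\subset X$ be the exceptional divisor of the blow-up of a smooth point, and let $\alpha$ be a nef form on $X$. Then there is a bounded $\alpha$-psh function on a neighbourhood of $E$.
\end{lemma}

\begin{proof}
Identify a neighbourhood of $E$ with the blow-up of a ball with coordinates $x$, and let $\tau$ be its holomorphic projection onto $E$. The form $\alpha|_E$ is nef, so Proposition~\ref{prop:Pn} gives a bounded $\alpha|_E$-psh function $v$. The form $\alpha'=\alpha-\tau^*(\alpha|_E)$ restricts to zero on $E$. In a standard chart $x=(w,wz)$, with $z$ bounded and $|w|$ small, its associated Hermitian form therefore satisfies
\[
\alpha'\geq-C\bigl(|w||dz|^2+|dz||dw|+|dw|^2\bigr)\geq-C'\bigl(|w||dz|^2+|w|^{-1}|dw|^2\bigr).
\]
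The function $|x|$ is plurisubharmonic, and outside $E$
\[
dd^c|x|\geq\frac{dd^c|x|^2}{4|x|}\geq c\bigl(|w||dz|^2+|w|^{-1}|dw|^2\bigr).
\]
Thus $M|x|$ is $\alpha'$-psh near $E$ for large $M$, and $v\circ\tau+M|x|$ is the required function.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $p<1$ with $p^2>s$, and take $\alpha$, $T$ and $R$ from Proposition~\ref{prop:form}. By Lemma~\ref{lem:realize}, the flow starting at $\omega_0=\alpha+T\theta$ has maximal existence time $T$. For $t\geq T/2$, \eqref{eq:phit} gives
\[
\alpha+C(T-t)\,\omega_X+dd^c\phi_t\geq0,
\]
and Lemma~\ref{lem:max} gives $\phi_t\leq C$. Since $\varphi_t=\frac tT\phi_t+th$, item (3) of Proposition~\ref{prop:form} yields
\[
\sup_R\varphi_t\leq C-c\,|\log(T-t)|^{p^2}
\]
for $t$ close to $T$. As $p^2>s$, the theorem follows.
\end{proof}

For the second theorem we use the following gluing. Let $E\subset X$ be compact. Let $\psi$ be $\alpha$-psh on $X$ and locally bounded outside $E$, and let $v$ be $\alpha$-psh on a neighbourhood $W$ of $E$. Choose an open set $W'$ with $E\subset W'\Subset W$, and a constant $M$ with $v-M<\psi$ near $\partial W'$. Replacing $\psi$ by $\max(\psi,v-M)$ on $W'$ gives an $\alpha$-psh function on $X$. It is locally bounded outside $E$, and also near every point of $E$ at which $v$ is locally bounded.

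\begin{proof}[Proof of Theorem~\ref{thm:class}]
The ``only if'' part of (2) is case (b) of Theorem~\ref{thm:main}. A compact K\"ahler surface with $\kappa=-\infty$ other than $\PP^2$ has a morphism onto a curve with general fibre $\PP^1$ \cite{BHPV}. So the ``only if'' part of (3) is case (a).

For the remaining statements, let $\omega_0$ be a Hermitian metric with $T<\infty$ and put $\alpha=\alpha_T$. By Lemma~\ref{lem:max}, $\alpha$ is nef and it suffices to find a bounded $\alpha$-psh function. Item (1) now follows from Proposition~\ref{prop:Pn}.

In items (2) and (3) there is a composition of point blow-ups $\pi:X\to Y$ such that $K_Y$ is semipositive. In item (3), $Y$ is the minimal model, whose canonical bundle is semiample \cite{BHPV}. Let $E$ be the exceptional locus of $\pi$. Since $K_X-\pi^*K_Y$ is effective and supported on $E$, there is a function $\psi_0$, smooth outside $E$, with $-\Ric(\omega_0)+dd^c\psi_0\geq0$. Then $T\psi_0$ is $\alpha$-psh. In item (2) we glue it to the functions of Lemma~\ref{lem:exceptional}, and we are done.

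In item (3), $E=\bigcup E_j$ is a normal crossing union of smooth rational curves. Its dual graph has no cycles and its intersection form is negative definite. Since $\alpha$ is nef,
\[
\int_{E_j}\alpha=\int_{E_j}\omega_0+2\pi T\,K_X\cdot E_j\geq0 .
\]
Let $N$ be the sum of the $E_j$ for which equality holds. These satisfy $K_X\cdot E_j<0$, so they are $(-1)$-curves. They are pairwise disjoint by negative definiteness. Let $s_N$ be the canonical section of $\mathcal O(N)$ and $\theta_N$ the curvature of a smooth metric on it. For small $\delta>0$, the form $\alpha'=\alpha-\delta\theta_N$ has positive integral over every $E_j$.

We claim that $\alpha'+dd^ch>0$ near $E$ for some smooth $h$. Choose $h_j\in C^\infty(E_j)$ with $\alpha'|_{E_j}+dd^ch_j>0$. As the dual graph has no cycles, we can add constants so that the $h_j$ agree at the nodes. They then extend to a smooth function $h$ on $X$. Near each node $\{xy=0\}$ we add to $h$ a cutoff of $\re(cx\bar y)$, with $c\in\C$ chosen so that $\alpha'+dd^ch$ is diagonal at the node. This does not change $h|_E$. Now $\alpha'+dd^ch$ is positive definite at the nodes and positive on $TE$ elsewhere on $E$. Adding a large multiple of $|s_E|^2$, where $s_E$ is the canonical section of $\mathcal O(E)$, proves the claim.

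The function $h+\delta\log|s_N|^2$ is thus $\alpha$-psh near $E$. Gluing it to $T\psi_0$ gives an $\alpha$-psh function which is locally bounded outside $N$. A second gluing, with the functions of Lemma~\ref{lem:exceptional} along the components of $N$, gives a bounded one.
\end{proof}

We finish with counterexamples having additional properties.

\begin{proposition}\label{prop:special}
In each of the following classes there are $n$-dimensional Chern--Ricci flows with $T<\infty$ for which \eqref{eq:bound} fails:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $n\geq2$, and $\omega_0$ lies in a prescribed $C^\infty$ neighbourhood of the K\"ahler--Einstein metric of $\PP^1\times\PP^{n-1}$;
\item $n\geq3$, and $\inf_{t<T}\int_X\omega(t)^n>0$;
\item $n\geq3$, and $dd^c\omega_0^{n-1}=0$;
\item $n\geq3$, and $\omega_0$ is real-analytic.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Item (1):} In Lemma~\ref{lem:data} we may use the second projection, $\beta=0$ and $\theta=\Ric(\omega_{KE})=\omega_{KE}$. Let $\alpha$ be given by Proposition~\ref{prop:form}. For $\tau>0$ the form $\tau\alpha$ still satisfies items (2) and (3) of that proposition, with other constants. So the proof of Theorem~\ref{thm:main} applies to $\omega_0=\omega_{KE}+\tau\alpha$ and $T=1$, for all small $\tau$.

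\textbf{Item (2):} Apply Theorem~\ref{thm:main} to the blow-up $X$ of an abelian variety along a smooth curve. Let $\Omega$ be the pull-back of a nonzero holomorphic $n$-form. The function $H=\log\bigl(i^{n^2}\Omega\wedge\bar\Omega/\omega(t)^n\bigr)$ tends to $-\infty$ along the exceptional divisor. Elsewhere it satisfies $\partial_tH=\operatorname{tr}_{\omega(t)}dd^cH$. By the maximum principle $H\leq C$, so the volume has a positive lower bound.

\textbf{Item (3):} On $S=\PP^1\times\PP^1$ take $\omega_S=\alpha+T\theta$ as in Proposition~\ref{prop:form}. Let $(Y,\omega_Y)$ be a flat torus of dimension $k=n-2$. By \cite{Gau} there is $v\in C^\infty(S)$ with $dd^c(e^{kv}\omega_S)=0$. On $S\times Y$ put $\omega_0=\omega_S+e^v\omega_Y$. Then
\[
\omega_0^{n-1}=(k+1)e^{kv}\omega_S\wedge\omega_Y^k+\binom{k+1}2e^{(k-1)v}\omega_S^2\wedge\omega_Y^{k-1}
\]
is $dd^c$-closed. Lemma~\ref{lem:realize} applies to the nef form $\alpha+e^v\omega_Y$. We restrict \eqref{eq:phit} to a slice $S\times\{y\}$ and conclude as in the proof of Theorem~\ref{thm:main}.

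\textbf{Item (4):} Here we use the example of Demailly--Peternell--Schneider \cite[Example 1.7]{DPS}. Taking products with flat tori, we may assume $n=3$. Let $S\to\Gamma$ be the ruled surface over an elliptic curve given by the nonsplit extension of $\mathcal O_\Gamma$ by $\mathcal O_\Gamma$. Let $D$ be its section with $D^2=0$, and let $P$ be a fibre. Then $-K_S\equiv2D$, the divisor $D$ is nef, and $[D]$ is the only closed positive current in its class.

Put $X=S\times\PP^1$, and let $\Sigma\simeq S$ be the graph of the composition of $S\to\Gamma$ with a double cover $\Gamma\to\PP^1$. Then $(D-K_X)|_\Sigma\equiv3D+4P$ is ample. Since real-analytic metrics are dense in the $C^2$ topology, there are real-analytic curvature forms $\theta_D$ of the pull-back of $\mathcal O(D)$ and $\theta$ of $-K_X$ with $(\theta_D+\theta)|_\Sigma>0$. Take $\omega_X$ real-analytic. Let $s$ be the canonical section of $\mathcal O(\Sigma)$, equipped with a real-analytic metric and its Chern connection, and define
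\[
\beta(\xi,\bar\xi)=|s|^2\omega_X(\xi,\bar\xi)+|\nabla_\xi s|^2 .
\]
The null vectors of $\beta$ are those tangent to $\Sigma$. So for large $M$ the nef form $\alpha=\theta_D+M\beta$ satisfies $\omega_0:=\alpha+\theta>0$. It has integral zero over $D\subset\Sigma$, and Lemma~\ref{lem:realize} applies with $T=1$. If \eqref{eq:bound} held, then by \eqref{eq:phit} an $L^1$ cluster point of $\phi_t|_\Sigma$ as $t\to1$ would be a bounded $\theta_D$-psh function on $S$. This contradicts the uniqueness of the current $[D]$.
\end{proof}

\end{document}
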